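# The first eigenvalue of the p-Laplacian on Kähler manifolds: sharp bounds for p ≤ 2 and improved bounds for p > 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed Kähler manifold of any dimension with $\mathrm{Ric}\ge K>0$. We prove that for $1<p\le2$ the first nonzero eigenvalue of its $p$-Laplacian is at least that of the two-sphere of curvature $K$. For $p<2$, equality holds exactly when $M$ splits off this sphere. The comparison fails for every $p>2$. As $p\to1$ it gives the sharp lower bound $\sqrt K$ for the Cheeger constant. For all $p>2$ we strictly improve the closed and Dirichlet estimates of Blacker and Seto, and also Matei's Riemannian estimate.

## 1. Introduction

Throughout, $(M,g,J)$ is a compact connected Kähler manifold of complex dimension $m$, with smooth and possibly empty boundary, and $\mathrm{Ric}\ge Kg$ with $K>0$. For $1<p<\infty$, the first nonzero closed eigenvalue and the first Dirichlet eigenvalue are
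$$
\mu_p(M)=\inf_{f\text{ nonconstant}}\frac{\int|\nabla f|^p}{\min_{c}\int|f-c|^p},\qquad
\lambda_p(M)=\inf_{0\ne f\in W_0^{1,p}}\frac{\int|\nabla f|^p}{\int|f|^p}.
$$
On $\partial M$, let $\mathbf n$ be the outward unit normal, $\mathrm{II}(X,Y)=\langle\nabla_X\mathbf n,Y\rangle$, $H=\operatorname{tr}\mathrm{II}$ and $h=\mathrm{II}(J\mathbf n,J\mathbf n)$. For closed $M$, the Cheeger constant $\mathsf{Ch}(M)$ is the infimum of $|\partial E|/|E|$ over sets with $0<|E|\le|M|/2$.

Write $S^n_K$ for the round $n$-sphere with $\mathrm{Ric}=K$. Let $\Lambda_p$ be the first Dirichlet eigenvalue of a hemisphere of $S^2_1$. Then $\Lambda_p=\mu_p(S^2_1)$ and $\Lambda_2=2$.

### Previous results

For $p=2$ the sharp bound $\mu_2\ge2K$ is classical [Lic, U]. Its Dirichlet analogue is due to Guedj, Kolev and Yeganefar [GKY]. For $p\ne2$, the best bounds under our hypotheses of which I am aware are the following.

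1. Blacker and Seto [BS] proved for $p\ge2$ that
$$\mu_p^{2/p}\ge\Big(1+\frac2p\Big)\frac K{p-1}.$$
They proved the same bound for $\lambda_p$ when $H+\frac2ph\ge0$.
2. The quantity $p\,\mu_p^{1/p}$ is nondecreasing in $p$, by Hölder's inequality (cf. [Lin]). Hence $\mu_p^{2/p}\ge8K/p^2$ for $p\ge2$.
3. Matei [M] proved the Riemannian bound $\mu_p(M)\ge\mu_p(S^{2m}_K)$ for all $p>1$.
4. The Lévy–Gromov inequality [G] gives $\mathsf{Ch}(M)\ge\mathsf{Ch}(S_K^{2m})$. The Buser inequality of De Ponti and Mondino [DM], combined with $\mu_2\ge2K$, gives $\mathsf{Ch}(M)\ge0.908\ldots\sqrt K$.

Other estimates also involve the diameter [CM], or the holomorphic sectional and orthogonal Ricci curvatures [WZ]. Kähler improvements of $L^2$ Sobolev inequalities appear in [BM, CWW].

### New results

**Theorem A.**

(a) *If $M$ is closed and $1<p\le2$, then*
$$\mu_p(M)\ge\Lambda_pK^{p/2}=\mu_p(S^2_K).$$
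*For $p<2$, equality holds if and only if $M$ is a Kähler product $S^2_K\times M'$.*

(b) *If $\partial M\ne\emptyset$, $H\ge0$, $H+h\ge0$ and $1<p\le2$, then $\lambda_p(M)\ge\Lambda_pK^{p/2}$. Equality holds if $M$ is the product of a hemisphere of $S^2_K$ with a closed manifold.*

(c) *The range of $p$ in (a) is optimal: $\mu_p((S^2_K)^m)<\Lambda_pK^{p/2}$ for all $p>2$ and $m\ge2$.*

**Corollary B.** *If $M$ is closed, then $\mathsf{Ch}(M)\ge\sqrt K$. This is sharp in every dimension.*

**Theorem C.**

(a) *Let $p\ge2$, $\theta_p=2\sqrt{p-1}/p$ and $0\le\theta\le\theta_p$. Put*
$$N_\theta=1+\frac{2m-2}{1-\theta}+\frac{(1+\theta)^2}{\theta_p^2-\theta^2}\quad(\theta<\theta_p),\qquad N_{\theta_p}=\infty .$$
*If $\partial M\neq\emptyset$ and $H+\theta h\ge0$, then*
$$\lambda_p^{2/p}\ge\frac{1+\theta}{1-N_\theta^{-1}}\cdot\frac K{p-1}.$$
*If $M$ is closed, the same bound holds for $\mu_p$. In particular,*
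$$\mu_p^{2/p}\ge\Big(1+\frac{2\sqrt{p-1}}p\Big)\frac K{p-1}.$$

(b) *Let $\mathcal B\subset S^{2m}_K$ be the geodesic ball with $|\partial\mathcal B|=\sqrt K\,|\mathcal B|$. If $M$ is closed, then $\mu_p(M)\ge\lambda_p(\mathcal B)$ for all $p>1$. For $m\ge2$ the ball $\mathcal B$ is strictly smaller than a hemisphere, so $\lambda_p(\mathcal B)>\mu_p(S^{2m}_K)$.*

For $p>2$ we have $2/p<\theta_p<1$ and $8/p^2=2\theta_p^2/(p-1)$. So Theorem C(a) strictly improves the closed bounds in items 1 and 2. With $\theta=2/p$ it strictly improves the Dirichlet bound of [BS] under the same boundary hypothesis. For $m\ge2$, Theorem C(b) strictly improves item 3, and Corollary B strictly improves item 4. I do not claim that the constants for $p>2$ are sharp.

**Method.** As in [GKY, BS], we split the Hessian using $J$. The new step for Theorem A is to differentiate the eigenvalue in $p$. The derivative is an entropy of the eigenfunction. We bound it by its value on $S^2$, using a Bochner identity whose weights are built from the eigenfunction of $S^2$. The sharp bound at $p=2$ then propagates to all $p<2$.

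By scaling we assume $K=1$ from now on.

## 2. Divergence identities

Let $\gamma=\gamma_p$ denote $\mu_p$ or $\lambda_p$, as appropriate, and let $u$ be a first eigenfunction, so that $\Delta_pu=-\gamma|u|^{p-2}u$. Put
$$w=|\nabla u|,\qquad\Omega=\{w>0\},\qquad\Omega'=\{w>0,\ u\ne0\}.$$
We use the following standard facts [T, Lie, V]. The function $u$ is $C^{1,\alpha}$ on $M$. In the Dirichlet case we may take $u>0$ in the interior, and $w>0$ on $\partial M$. By Schauder theory, $u$ is $C^2$ on $\Omega$ and smooth on $\Omega'$.

Test the equation with $u(|u|+\delta)^{-a}$ and with $u\log(|u|+\delta)$, and let $\delta\to0$. This gives
$$\int_{\Omega'} w^p|u|^{-a}<\infty\quad(0<a<1),\qquad\int_{\Omega'} w^p(1+\log|u|)=\gamma\int_M|u|^p\log|u|.\tag{1}$$
In particular, $|u|^{p-2}w^2$ and $w^p\log(w/|u|)$ are integrable on $\Omega'$.

On $\Omega$ define $\nu=-\nabla u/w$ and $T=-\nabla^2u/w$. Then
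$$\nabla w=wT\nu,\qquad\nabla_X\nu=TX-\langle T\nu,X\rangle\nu .$$
Let $\mathcal D=\{\nu,J\nu\}^\perp$, and define scalars $e,d,h$ and vectors $Y,Z\in\mathcal D$ by
$$T\nu=e\nu+d\,J\nu+Y,\qquad TJ\nu=d\,\nu+hJ\nu-JZ.$$
Split the compression of $T$ to $\mathcal D$ as $T_++T_-$, where $T_+$ commutes and $T_-$ anticommutes with $J$. Put
$$H=\operatorname{div}\nu=h+\operatorname{tr}T_+,\qquad R=\mathrm{Ric}(\nu,\nu)\ge1.$$
On $\partial M$ we have $\nu=\mathbf n$, so $H$ and $h$ agree with the earlier notation. The eigenvalue equation reads
$$(p-1)e+H=\gamma|u|^{p-2}u\,w^{1-p}.\tag{2}$$

**Lemma 1.** *On $\Omega'$, the fields $V_1=-H\nu+d\,J\nu+Y$ and $V_2=-h\nu+d\,J\nu+Z$ satisfy*
$$
\begin{aligned}
\operatorname{div}V_1&=h^2-H^2+2|Z|^2+|T_+|^2+|T_-|^2+R,\\
\operatorname{div}V_2&=2\langle Y,Z\rangle-|T_+|^2+|T_-|^2+R.
\end{aligned}
$$

*Proof.* Use the Bochner–Yano identity
$$\operatorname{div}\big(\nabla_XX-(\operatorname{div}X)X\big)=\operatorname{tr}\big((\nabla X)^2\big)-(\operatorname{div}X)^2+\mathrm{Ric}(X,X).$$
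For $X=\nu$ it is the first formula.

For $X=J\nu$ we have $\operatorname{div}X=-d$ and $\nabla_XX=-h\nu+Z$, because $\nabla J=0$. So the field on the left is $V_2$. The endomorphism $\nabla(J\nu)$ takes values in $\mathbb R\nu\oplus\mathcal D$, and acts there by
$$\nu\mapsto-d\,\nu+JY,\qquad\xi\mapsto\langle JZ,\xi\rangle\nu+J(T_++T_-)\xi\quad(\xi\in\mathcal D).$$
Its square has trace $d^2+2\langle Y,Z\rangle-|T_+|^2+|T_-|^2$. Finally, $\mathrm{Ric}(J\nu,J\nu)=R$. ∎

Put $X_0=\gamma|u|^{p-2}u\,w\,\nu$ and $W_0=w^pV_1+X_0$. By (2),
$$X_0=w^p((p-1)e+H)\nu,\qquad W_0=w^p\big(T\nu+(p-2)e\nu\big).$$
Lemma 1 and (2) give
$$
\begin{aligned}
\operatorname{div}X_0&=w^p((p-1)e+H)(e+H)-(p-1)\gamma|u|^{p-2}w^2,\\
\operatorname{div}W_0&=w^p\big[(p-1)e^2+h^2+pd^2+p|Y|^2+2|Z|^2+|T_+|^2+|T_-|^2+R\big]\\
&\qquad-(p-1)\gamma|u|^{p-2}w^2,\\
\operatorname{div}(w^pV_2)&=w^p\big[-peh+pd^2+(p+2)\langle Y,Z\rangle-|T_+|^2+|T_-|^2+R\big].
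\end{aligned}\tag{3}
$$

The next lemma shows that the critical and nodal sets do not contribute when we integrate.

**Lemma 2.** *Let $W$ be a vector field, continuous on $\Omega$ and $C^1$ on $\Omega'$, with $|W|\le Cw^p(1+|T|)$. Suppose $\operatorname{div}W$ is bounded below by an integrable function on $\Omega'$. Then*
$$\int_{\Omega'}\operatorname{div}W=\int_{\partial M}\langle W,\mathbf n\rangle .$$

*Proof.* Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(w/\varepsilon)$. Then $\nabla\chi_\varepsilon$ is a nonnegative, uniformly bounded multiple of $T\nu$, supported in $\{\varepsilon\le w\le2\varepsilon\}$.

Apply the divergence theorem to $\chi_\varepsilon W$ on $\{|u|>\delta\}$ and let $\delta\to0$. On the support of $\chi_\varepsilon$ the nodal set is a $C^2$ hypersurface. In the closed case the fluxes from its two sides cancel, by continuity of $W$. So in both cases, for small $\varepsilon$,
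$$\int_{\Omega'}\chi_\varepsilon\operatorname{div}W+\int_{\Omega'}\langle\nabla\chi_\varepsilon,W\rangle=\int_{\partial M}\langle W,\mathbf n\rangle.\tag{4}$$

First take $W=W_0$. The second integral is nonnegative, since $|T\nu|^2+(p-2)e^2\ge0$. The bracket in the formula for $\operatorname{div}W_0$ dominates a positive multiple of $|T|^2$. Hence $\int_\Omega w^p|T|^2<\infty$.

For general $W$, the second integral in (4) therefore tends to $0$ as $\varepsilon\to0$. Monotone convergence finishes the proof. ∎

### Proof of Theorem C(a)

Take $W=W_0+\theta w^pV_2-N_\theta^{-1}X_0$. By (3), the terms of $w^{-p}\operatorname{div}W$ containing $Y$ or $Z$ are
$$p|Y|^2+\theta(p+2)\langle Y,Z\rangle+2|Z|^2 .$$
Their sum is nonnegative, because $8p-\theta_p^2(p+2)^2=4(p-2)^2(p+1)/p^2\ge0$. The terms in $d$ and $T_-$ are also nonnegative. The remaining quadratic terms are $Q_0-N_\theta^{-1}((p-1)e+H)(e+H)$, where
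$$Q_0=\Big(h-\frac{p\theta}2e\Big)^2+\frac{p^2}4(\theta_p^2-\theta^2)e^2+(1-\theta)|T_+|^2\ge0.$$
For $\theta<\theta_p$, Cauchy–Schwarz gives
$$((p-1)e+H)(e+H)\le\Big(\frac p2e+H\Big)^2=\Big(\big(h-\tfrac{p\theta}2e\big)+\tfrac p2(1+\theta)e+\operatorname{tr}T_+\Big)^2\le N_\theta Q_0 .$$
Thus for all $\theta\le\theta_p$,
$$\operatorname{div}W\ge(1+\theta)w^p-(1-N_\theta^{-1})(p-1)\gamma|u|^{p-2}w^2 .$$
On $\partial M$ we have $\langle W,\mathbf n\rangle=-w^p(H+\theta h)\le0$. Moreover $\int w^p=\gamma\int|u|^p$, and Hölder's inequality gives $\int|u|^{p-2}w^2\le\gamma^{2/p}\int|u|^p$. Lemma 2 now yields
$$1+\theta\le(1-N_\theta^{-1})(p-1)\gamma^{2/p}.\qquad∎$$

The case $p=2$, $\theta=1$ recovers $\gamma_2\ge2=\Lambda_2$ under the hypotheses of Theorem A.

## 3. Weights from the two-sphere

Put $q=p/(p-1)$, $\Lambda=\Lambda_p$ and $s=\sin r$. The first Dirichlet eigenvalue of the hemisphere is simple, so its eigenfunction $U=U_p$ is radial. Normalized by $U(0)=1$, it is decreasing and satisfies
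$$s|U'|^{p-1}=\Lambda\int_0^rsU^{p-1}\,dr,\qquad U(\pi/2)=0.\tag{5}$$
The function $z=(-U'/U)^{p-1}$ solves
$$z'=\Lambda-z\cot r+(p-1)z^q.\tag{6}$$
As $r\to0$, we have $z\sim\Lambda r/2$ and $z'\to\Lambda/2$. As $\epsilon=\pi/2-r\to0$, we have $z^{q-1}=\epsilon^{-1}(1+O(\epsilon))$. Also $z'>0$ throughout, since at a first zero of $z'$ we would have $z''=z/s^2>0$.

For $\phi=z\cot r$, equation (6) becomes
$$\phi'\tan r=\Lambda-2\phi-\phi\tan^2r+(p-1)\phi^q\tan^qr,\qquad\phi(0)=\Lambda/2.\tag{7}$$

**In the rest of §3 and in §4 we assume $1<p<2$, that is, $q>2$.**

We use $t=\log z\in\mathbb R$ as the independent variable. A dot denotes $d/dt=\kappa\,d/dr$, where $\kappa=z/z'$. Define
$$x=\frac{(p-1)z^q}{z'},\qquad j=\frac{\kappa^2}{s^2},\qquad\ell=\kappa\cot r,\qquad\omega=\frac j\ell .$$
These functions are positive. The vector $(x,j,\ell,\omega)$ tends to $(0,1,1,1)$ as $t\to-\infty$ and to $(1,0,0,q-1)$ as $t\to+\infty$. Differentiating (6) gives $\frac d{dt}\log z'=qx+j-\ell$. Consequently
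$$
\begin{gathered}
\dot s=\ell s,\qquad\dot x=Dx\quad\text{with}\quad D=q(1-x)+\ell-j,\\
\dot j=2j(1-j-qx),\qquad\dot\ell=-qx\ell-(1+\ell)(j-\ell).
\end{gathered}\tag{8}
$$

**Lemma 3.**

1. $\ell\le j\le1$. *In particular $\dot\ell<0$.*
2. $D\ge q\ell$ *and* $x+\ell\le1$.
3. $j\ge(1-x)^2$ *and* $\dot j\le0$.
4. $\omega\le q-1$, *and $\omega$ is nondecreasing.*

*Proof.* (1) Since $\dot j<0$ wherever $j\ge1$, and $j(-\infty)=1$, we have $j\le1$. Since $\dot\phi/\phi=1-\omega$, it remains to show $\phi'\le0$.

Suppose $\phi'>0$ on a maximal interval $(r_1,r_2)$. Then $r_2<\pi/2$, because $\phi\to0$ at $\pi/2$. Also $r_1>0$, because by (7) the inequality $\phi>\Lambda/2$ forces $\phi'<0$ for small $r$. Hence $\phi''(r_1)\ge0\ge\phi''(r_2)$. But at a critical point, $\phi''$ has the sign of $p\phi^{q-1}\tan^{q-2}r-2$, which strictly increases on $[r_1,r_2]$. This is a contradiction.

(2) Let $G=D-q\ell=q(1-x-\ell)-(j-\ell)$. By (8),
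$$\dot G=-qxG+(q-1)(1+\ell)(j-\ell)+2j(qx+j-1)-qx\ell .$$
Where $G\le0$ we have $j\ge1-x$, and so $2j(qx+j-1)\ge2(q-1)x\ell\ge qx\ell$. Thus $\dot G\ge0$ wherever $G\le0$. Since $G(-\infty)=0$, it follows that $G\ge0$. With (1), this gives $x+\ell\le1$.

(3) By (6), $(sz)'\ge\Lambda s$, so $sz\ge\Lambda(1-\cos r)$. Therefore
$$0\le1-x=\sqrt j\,(\Lambda s/z-\cos r)\le\sqrt j .$$
In particular $j\ge1-2x$, which gives $\dot j\le0$.

(4) By (8) and (2),
$$E:=\dot\omega/\omega=(1+\omega)(1-\ell)-qx\ge(1+\omega-q)x .$$
If $\omega>q-1$ somewhere, then $\omega$ increases from there on, contradicting $\omega(+\infty)=q-1$. So $1\le\omega\le q-1$.

At a zero of $E$ we have $\dot\ell=-2\ell(\omega-\ell)$ and $D=q-1-\omega+2\ell$. Hence, at such a point,
$$\dot E=(1+\omega)\big[2\ell(\omega-1)-(1-\ell)(q-1-\omega)\big].$$
The bracket is nondecreasing in $\ell$ and strictly increasing in $\omega$. Suppose $E<0$ on a maximal interval $(t_1,t_2)$. Both endpoints are finite, because $\omega(-\infty)\le\omega\le\omega(+\infty)$. The bracket is then $\le0$ at $t_1$ and $\ge0$ at $t_2$. This is impossible, since $\ell$ and $\omega$ both strictly decrease on the interval. ∎

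Now define
$$\bar t=\frac{\int_0^{\pi/2}t\,|U'|^ps\,dr}{\int_0^{\pi/2}|U'|^ps\,dr},\qquad
\Psi=\frac1{sU^pz}\int_0^r(t-\bar t)|U'|^ps\,dr,\qquad y=-\dot\Psi .$$
Since $(sU^pz)'=sU^p(\Lambda-z^q)$, we have
$$\Psi(\Lambda-z^q)-yz'=z^q(t-\bar t).\tag{9}$$
Differentiate (9) and use $(\Lambda-z^q)/z'=1+\ell-qx$. With $\Theta=-(\Psi+t-\bar t+1/q)$, this gives
$$\dot y+(1+j)y=q(q-1)x\Theta,\qquad\dot\Theta=y-1.\tag{10}$$

As $t\to-\infty$, the definition of $\Psi$, then (9), then (10) give
$$\Lambda\Psi\sim\frac{2\,te^{qt}}{q+2},\qquad yz'\sim\frac{q\,|t|e^{qt}}{q+2},\qquad\frac{\dot y}y\to q.\tag{11}$$
As $t\to+\infty$, write the integral in $\Psi$ as $-\int_r^{\pi/2}$ and use $t=-(p-1)\log\epsilon+O(\epsilon)$. Together with (9), this gives
$$\Psi=-(t-\bar t)-(p-1)+o(1),\qquad y\to1.\tag{12}$$

**Lemma 4.** *Let $b=(q+2)/4$. Then $\eta=y/s^b$ is positive and nondecreasing.*

*Proof.* Note that $q=4b-2$ and $1<b<q$. By (10), at any critical point of $\eta$,
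$$\frac{s^b}{q(q-1)x}\,\ddot\eta=\mathcal V\eta-1,\qquad\text{where}\quad\mathcal V=s^b-\frac d{dt}\,\frac{s^b(1+j+b\ell)}{q(q-1)x}.\tag{13}$$

We first show that $\mathcal V$ is nonincreasing. By (8),
$$q(q-1)\mathcal V=s^b\Big(q(q-2+j)+\frac Px\Big),$$
where
$$P=q+5(b-1)j+(2b-1)^2\ell+j^2-(b-1)j\ell-b^2\ell^2 .$$
Write $P_j,P_\ell$ for the partial derivatives of this polynomial. Differentiating once more,
$$
\begin{aligned}
-q(q-1)xs^{-b}\,\dot{\mathcal V}={}&(D-b\ell)P-(qx+P_j)\dot j+(1+\ell)(j-\ell)P_\ell\\
&-qx\ell\big((2b-1)j-1+2b^2\ell\big).
\end{aligned}
$$
We bound the four terms using Lemma 3.

- We have $D-b\ell\ge(3b-2)\ell$ and $P\ge q+3(b^2-1)\ell$. The first term is at least the product of these bounds.
- We have $P_j=5(b-1)+2j-(b-1)\ell\ge0$ and $\dot j\le0$. So the second term is nonnegative.
- Since $4b^2-5b+2>0$, we have
$$P_\ell\ge4b^2-5b+2-2b^2\ell\ge(2b-1)(b-2)\ell\ge-(2b-1)\ell .$$
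Also $0\le(1+\ell)(j-\ell)\le1$. So the third term is at least $-(2b-1)\ell$.
- Since $x,j\le1$ and $x\ell\le\frac14$, the fourth term is at least $-q\ell\big(2b-\frac32+2(b^2-1)\ell\big)$.

The sum is therefore at least
$$\ell\big[(2b-1)(2b-2)+(b^2-1)(b-2)\ell\big]\ge3(b-1)^2\ell\ge0 .$$
So $\mathcal V$ is nonincreasing. Its limit at $+\infty$ is $1$, so $\mathcal V\ge1$.

By (11), $\eta$ is positive and increasing near $-\infty$. Suppose $\dot\eta<0$ on a maximal interval $(t_1,t_2)$. Then $t_1$ is finite, and (13) gives $\eta(t_1)\le1/\mathcal V(t_1)\le1$. Since $\eta\to1$ at $+\infty$, the endpoint $t_2$ is also finite. Now
$$\eta(t_2)<1/\mathcal V(t_1)\le1/\mathcal V(t_2),$$
so (13) gives $\ddot\eta(t_2)<0$. This contradicts $\dot\eta<0$ to the left of the critical point $t_2$. ∎

**Lemma 5 (the weights).** *There are smooth functions $A>B>0$ of $t$ with*
$$\dot A=(qx+j-\ell)A+(j+\ell)B+\kappa zy,\qquad\dot B=2\ell A+qxB,\tag{14}$$
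*and*
$$\dot B^2<4A(\dot A-A),\qquad\big((p-1)\dot B+2B\big)^2<8(p-1)A\dot A.\tag{15}$$
*The four functions $z^{-q}A$, $z^{-q}B$, $z^{-q}(A+B)\cot r$ and $z^{1-q}\Psi$ are bounded. As $t\to+\infty$, the first two have limits $a_1\ge a_2\ge0$ and the last two tend to $0$.*

*Proof.* **Construction.** Let $\rho=\int_{-\infty}^tjy\,dt$. Let $\alpha,\beta$ be the solutions, bounded at $-\infty$, of
$$\dot\alpha=jy+(j+\ell)\rho-(j+3\ell)\alpha,\qquad\dot\beta=2\ell\rho-(j+3\ell)\beta .$$
They are positive and $\alpha+\beta=\rho$. By (11) they are $O(|t|e^{qt})$ at $-\infty$. They have finite limits at $+\infty$, because $j\,dt=\kappa s^{-2}dr$ and $\ell\,dt=\cot r\,dr$ are integrable there.

Set $A=s^2z'\alpha$ and $B=s^2z'\beta$. Since $\frac d{dt}\log(s^2z')=qx+j+\ell$, equations (14) hold. The boundedness and limit statements follow from (11), (12) and $z'/z^q\to p-1$ at $+\infty$, once we know $B<A$.

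**Growth estimates.** We use an elementary fact. Suppose $\dot f\le a(G-f)$, where $a>0$, $G$ is nondecreasing, and $f,G\to0$ at $-\infty$. Then $f\le G$, because $f-G$ decreases wherever it is positive. If $\dot f=a(G-f)$, it follows that $f$ is nondecreasing.

Let a tilde denote division by $s^b$. Then
$$
\begin{aligned}
\dot{\tilde\rho}&=b\ell\Big(\frac{\omega\eta}b-\tilde\rho\Big),\\
\dot{\tilde\alpha}&=(\omega+3+b)\ell\Big(\frac{\omega\eta+(\omega+1)\tilde\rho}{\omega+3+b}-\tilde\alpha\Big),\\
\dot{\tilde\beta}&\le(2+b)\ell\Big(\frac{2\tilde\alpha}{2+b}-\tilde\beta\Big).
\end{aligned}
$$
Both $\omega$ and $\eta$ are nondecreasing. So, in turn, $\tilde\rho$ is nondecreasing, $\tilde\alpha$ is nondecreasing, and $\tilde\beta\le2\tilde\alpha/(2+b)$. Writing $\vartheta=B/A$, $\sigma=\dot A/A$ and $\tau=\dot B/A$, we obtain
$$\vartheta\le\frac8{q+10}<1,\qquad\sigma\ge qx+j+(1+b)\ell,\qquad\tau=2\ell+q\vartheta x .$$

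**Proof of (15).** Since $x+\ell\le1$, Cauchy–Schwarz gives
$$\frac{\tau^2}4\le\ell+\frac{16q^2}{(q+10)^2}\,x .$$
We have $q-16q^2/(q+10)^2\ge\frac32$. For $q\ge\frac52$ this follows from $(q+10)^2\ge40q$, and for $2\le q\le\frac52$ it follows from $(q+10)^2\ge144$. By Lemma 3, $b\ell\ge bj/(q-1)\ge j/4$ and $j\ge(1-x)^2$. Hence
$$\sigma-1-\frac{\tau^2}4\ge\frac32x+\frac54(1-x)^2-1\ge\frac1{20}.$$
This is the first inequality in (15).

For the second, put $v=q-1=1/(p-1)>1$. Then $1+v^2\vartheta^2\le2v$, because
$$(2v-1)(v+11)^2-64v^2=v(2v^2-21v+99)+121(v-1)>0.$$
Therefore
$$\Big(\frac\tau2+v\vartheta\Big)^2\le\Big(1+\frac{\tau^2}4\Big)(1+v^2\vartheta^2)<2v\sigma .$$
Multiplying by $4A^2/v^2$ gives the second inequality. ∎

## 4. The entropy inequality

**Proposition 6.** *Let $1<p<2$ and $\mathrm{Ric}\ge g$. If $\partial M\neq\emptyset$, assume $H\ge0$ and $H+h\ge0$. If $\gamma_p=\Lambda_p$, then*
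$$\int_{\Omega'}w^p\Big((p-1)\log\frac w{|u|}-\bar t\Big)\le0.\tag{16}$$
*If $M$ is closed and equality holds, then $M$ is a Kähler product $S^2_1\times M'$.*

*Proof.* On $\Omega'\cap\{u>0\}$ set $t=(p-1)\log(w/u)$. Through $t$, all the functions of §3 become functions on this set. In particular $z^{q-1}=w/u$. Put
$$\bar H=H-\cot r,\qquad\bar h=h-\cot r,\qquad\bar V_i=V_i+(\cot r)\nu ,$$
and define
$$W=u^p\big(A\bar V_1+B\bar V_2+z\Psi\nu\big).$$

**The divergence of $W$.** By (2) and (6),
$$\nabla t=(\kappa^{-1}-\bar H)\nu+(p-1)(d\,J\nu+Y),\qquad\nabla u^p=-\frac{qx}\kappa u^p\nu.\tag{17}$$
Hence $\operatorname{div}((\cot r)\nu)=-1+(j+\ell)\bar H/\kappa$. Lemma 1 then gives
$$
\begin{aligned}
\operatorname{div}\bar V_1&=\frac{2\ell\bar h+(j-\ell)\bar H}\kappa+\bar h^2-\bar H^2+2|Z|^2+|T_+|^2+|T_-|^2+R-1,\\
\operatorname{div}\bar V_2&=\frac{(j+\ell)\bar H}\kappa+2\langle Y,Z\rangle-|T_+|^2+|T_-|^2+R-1 .
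\end{aligned}
$$
Also $\langle\bar V_1,\nu\rangle=-\bar H$, $\langle\bar V_2,\nu\rangle=-\bar h$, and
$$
\begin{aligned}
\langle\nabla t,\bar V_1\rangle&=-\bar H/\kappa+\bar H^2+(p-1)(d^2+|Y|^2),\\
\langle\nabla t,\bar V_2\rangle&=-\bar h/\kappa+\bar H\bar h+(p-1)(d^2+\langle Y,Z\rangle).
\end{aligned}
$$
Finally, $u^pz\nu=uw^{p-1}\nu$ has divergence $u^p(\Lambda-z^q)$. So (9) and (17) give
$$u^{-p}\operatorname{div}(u^pz\Psi\nu)=z^q(t-\bar t)+zy\bar H .$$

Add these contributions. The terms linear in $\bar H$ and $\bar h$ cancel by the two equations (14). What remains is
$$\operatorname{div}W=w^p(t-\bar t)+u^pQ,\tag{18}$$
where
$$
\begin{aligned}
Q={}&A\bar h^2+\dot B\,\bar h\bar H+(\dot A-A)\bar H^2\\
&+2A|Z|^2+\big((p-1)\dot B+2B\big)\langle Y,Z\rangle+(p-1)\dot A|Y|^2\\
&+(p-1)(\dot A+\dot B)d^2+(A-B)|T_+|^2+(A+B)\big(|T_-|^2+R-1\big).
\end{aligned}
$$
By (15), the first two lines are positive definite quadratic forms. All coefficients in the third line are positive. Thus $Q\ge0$.

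**Integration.** On $\Omega'\cap\{u<0\}$, define $W$ and $Q$ by applying the same construction to $-u$. The fields $V_1,V_2$ do not change under $u\mapsto-u$. Since $|u|^p=w^pz^{-q}$, Lemma 5 shows that $|W|\le Cw^p(1+|T|)$. It also shows that $W$ extends continuously to $\Omega$, with
$$W=w^p(a_1V_1+a_2V_2)\quad\text{on }\Omega\cap\{u=0\}.$$
On $\partial M$,
$$\langle W,\mathbf n\rangle=-w^p\big((a_1-a_2)H+a_2(H+h)\big)\le0 .$$
The function $w^p(t-\bar t)$ is integrable by (1). So Lemma 2 and (18) give (16).

**Equality.** Suppose $M$ is closed and equality holds. Then $Q=0$ on $\Omega'$. Thus $\bar H,\bar h,d,Y,Z,T_\pm$ all vanish and $R=1$.

Replace $r$ by $\pi-r$ where $u<0$, and set $r=\pi/2$ on $\Omega\cap\{u=0\}$. Extend $U$ oddly about $\pi/2$. By (17) and continuity,
$$\nabla r=\nu,\qquad\nabla_\xi\nu=\cot r\,\langle\xi,J\nu\rangle J\nu\qquad\text{on }\Omega.$$
The continuous function $w/|U'(r)|$ equals $u/U(r)$ on $\Omega'$, and the latter has zero gradient. So it is constant on any component $O$ of $\Omega$. Since $w=0$ on $\partial O$, it follows that $\sin r\to0$ at $\partial O$.

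Define $X=(\sin r)\nu$ on $O$ and $X=0$ elsewhere. On $O$ we have $\nabla X=(\cos r)\Pi$, where $\Pi$ is the orthogonal projection onto $\operatorname{span}(\nu,J\nu)$. Thus $X$ is Lipschitz on $M$, and $\nabla X$ commutes with $J$ almost everywhere. By Weyl's lemma, $X$ is a real holomorphic vector field. It is not identically zero, so $O$ is dense.

On $O$, the projection $\Pi$ is parallel and equals
$$(\nabla X)^2+X\otimes X^\flat+JX\otimes(JX)^\flat .$$
This tensor is smooth on $M$. So $\Pi$ extends to a parallel projection of rank two that commutes with $J$. A closed Kähler manifold with positive Ricci curvature is simply connected [Ko]. By de Rham's theorem, $M$ is a Kähler product $\Sigma\times M'$. The surface $\Sigma$ has Gauss curvature $R=1$, so $\Sigma=S^2_1$. ∎

## 5. Proofs of Theorem A(a), (b) and Corollary B

**Continuity in $p$.** The function $p\mapsto\gamma_p$ is continuous. Upper semicontinuity follows from smooth test functions. For lower semicontinuity, let $p_i\to p$ and normalize the volume to $1$. Normalized eigenfunctions are bounded in $W^{1,\tilde p}$ for each $\tilde p<p$. By Rellich's theorem, a subsequence converges in $L^{p+\delta}$ for some $\delta>0$. The limit $f$ satisfies $\|f\|_p=1$ and $\|\nabla f\|_{\tilde p}\le\liminf\gamma_{p_i}^{1/p_i}$ for all $\tilde p<p$. It inherits the condition $\int|f|^{p-2}f=0$, or zero trace in the Dirichlet case. Letting $\tilde p\to p$ proves the claim.

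**The derivative in $p$.** Let $D^+$ denote the upper right Dini derivative. Use the $p$-eigenfunction $u$ as a test function for $\gamma_{p+\varepsilon}$. In the closed case the minimizing constants $c_\varepsilon$ tend to $0$, and $\int|u-c_\varepsilon|^p\ge\int|u|^p$. Hence
$$\int|u-c_\varepsilon|^{p+\varepsilon}\ge\int|u|^p+\varepsilon\int|u|^p\log|u|+o(\varepsilon).$$
In both cases, (1) now gives
$$D^+\log\gamma_p\le\frac{\int w^p\log(w/|u|)}{\int w^p}-1.\tag{19}$$

For the hemisphere the right derivative exists and equals this bound. Indeed, (5), Arzelà–Ascoli and simplicity show that $U_{p+\varepsilon}\to U_p$ in $C^1$. If $\mathcal R_p$ denotes the Rayleigh quotient, then
$$\mathcal R_{p+\varepsilon}(U_{p+\varepsilon})-\mathcal R_p(U_{p+\varepsilon})\le\Lambda_{p+\varepsilon}-\Lambda_p\le\mathcal R_{p+\varepsilon}(U_p)-\mathcal R_p(U_p).$$
After division by $\varepsilon$, both sides have the same limit. So
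$$\frac{d}{dp^+}\log\Lambda_p=\frac{\bar t}{p-1}-1.\tag{20}$$

**The inequality.** Let
$$F(p)=\frac1p\log\frac{\gamma_p}{\Lambda_p}.$$
This function is continuous, and $F(2)\ge0$ by §2. We claim that
$$1<p<2\ \text{ and }\ F(p)\le0\quad\Longrightarrow\quad D^+F(p)\le0.\tag{21}$$
Replace $g$ by $c^2g$, where $c=e^{F(p)}\le1$. This preserves $\mathrm{Ric}\ge g$ and the boundary hypotheses, and changes $F$ by an additive constant. So we may assume $\gamma_p=\Lambda_p$. Then (19), (20) and Proposition 6 give
$$D^+F(p)\le\frac{\int w^p\big((p-1)\log(w/|u|)-\bar t\,\big)}{p(p-1)\int w^p}\le0,\tag{22}$$
which proves (21).

Suppose $F(p_0)<0$ for some $p_0\in(1,2)$, and let $p_1\le2$ be the first zero of $F$ after $p_0$. By (21), $F$ is nonincreasing on $[p_0,p_1]$, a contradiction. Hence $F\ge0$ on $(1,2]$. This proves the inequalities in (a) and (b).

**Equality.** Suppose $M$ is closed and $F(p)=0$ for some $p<2$. Since $F\ge0$, we have $D^+F(p)\ge0$. By (22), equality holds in (16), so $M=S^2_1\times M'$.

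Conversely, on such a product the odd extension of $U$ is an admissible test function with Rayleigh quotient $\Lambda_p$. The function $U$ plays the same role on the product of a hemisphere with $M'$. ∎

**Proof of Corollary B.** On the hemisphere, the field $\tan(r/2)\,\partial_r$ has divergence $1$ and length at most $1$. Therefore $\int U^p\le p\int U^{p-1}|\nabla U|$, and Hölder's inequality gives $\Lambda_p\ge p^{-p}$. Letting $p\to1$ in Theorem A(a), we get
$$\int_M|\nabla f|\ge\min_c\int_M|f-c|$$
for all smooth $f$. Approximating indicator functions gives $\mathsf{Ch}(M)\ge1$. In $S^2_1\times M'$, the product of a hemisphere with $M'$ attains this value. ∎

## 6. Proof of Theorem C(b)

We insert Corollary B into the symmetrization scheme of [G, BBG, M]. Put $n=2m$. Let $v(r)$ be the volume of a ball of radius $r$ in $S^n_1$, and let $a=v'$. Both $a'/a$ and $a/v$ have negative derivative, and $a/v$ takes all positive values. So $a'/a=\mathcal H(a/v)$ for a smooth increasing function $\mathcal H$ on $(0,\infty)$.

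Let $I(V)$ be the least perimeter of a subset of $M$ of volume $V$. We use the following standard facts [G, Ba].

- $I$ is continuous and positive on $(0,|M|)$.
- For each $V$ there is a minimizer. The regular part of its boundary has constant mean curvature $H_V$, and $D^+I(V)\le H_V$.
- The Heintze–Karcher inequality holds for the minimizer: $I(V)/V\ge(a/v)(r)$, where $r$ is defined by $(a'/a)(r)=H_V$.

Together they give $D^+I\le\mathcal H(I/V)$.

Let $c=|M|/(2|\mathcal B|)$, and define $I_0$ on $(0,|M|/2]$ by $I_0(c\,v(r))=c\,a(r)$. Then
$$I_0'=\mathcal H(I_0/V),\qquad I_0(|M|/2)=|M|/2 .$$
If $I(V_0)<I_0(V_0)$ for some $V_0$, ODE comparison gives $I(|M|/2)<|M|/2$. This contradicts Corollary B. Hence $I\ge I_0$ on $(0,|M|/2]$.

Choose the sign of the eigenfunction $u$ so that $|\{u>0\}|\le|M|/2$. Its positive part $u_+$ has Rayleigh quotient $\mu_p$. Let $u^*$ be the radially decreasing function on $\mathcal B$ with $c\,|\{u^*>k\}|=|\{u>k\}|$ for all $k>0$. The inequality $I\ge I_0$ and the coarea formula give the Pólya–Szegő inequality
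$$c\int|\nabla u^*|^p\le\int|\nabla u_+|^p,\qquad c\int(u^*)^p=\int u_+^p .$$
Thus $\mu_p(M)\ge\lambda_p(\mathcal B)$.

It remains to compare $\mathcal B$ with a hemisphere. Put $w_k=\int_0^{\pi/2}\sin^kr\,dr$. A hemisphere of $S^n_1$ has $a/v=1/(\sqrt{n-1}\,w_{n-1})$. For $n\ge4$,
$$(n-1)w_{n-1}^2>(n-1)w_{n-1}w_n=\frac{(n-1)\pi}{2n}>1 .$$
So $a/v<1$ for the hemisphere, and $\mathcal B$ is strictly smaller. The Dirichlet eigenvalue of the hemisphere is $\mu_p(S^n_1)$, so strict domain monotonicity gives $\lambda_p(\mathcal B)>\mu_p(S^n_1)$. ∎

## 7. Proof of Theorem A(c)

Let $p>2$, so that $q<2$. Equations (5)–(7) still hold, and now $\phi\to\infty$ as $r\to\pi/2$.

We first show $\phi\ge\Lambda/2$. Suppose $\phi<\Lambda/2$ on a maximal interval $(r_1,r_2)$. Then $r_2<\pi/2$. Also $r_1>0$, because by (7) the inequality $\phi<\Lambda/2$ forces $\phi'>0$ for small $r$. So $\phi'(r_1)\le0\le\phi'(r_2)$. But where $\phi=\Lambda/2$, the derivative $\phi'$ has the sign of $(p-1)(\Lambda/2)^{q-1}\tan^{q-2}r-1$. This is strictly decreasing in $r$, a contradiction.

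Thus $\xi=\Lambda/\phi$ satisfies $0<\xi\le2$ and $\xi\not\equiv2$. With $w=|U'|$, equation (5) gives
$$\Lambda U^{p-1}=\xi\,w^{p-1}\cot r,\qquad(p-1)\frac{w'}w=(\xi-1)\cot r .$$
We integrate by parts on $(0,\pi/2)$. There are no boundary terms, since $w$ is comparable to $r^{1/(p-1)}$ near $0$. This gives
$$
\begin{aligned}
\mathcal I:=\int\big((p-1)\Lambda U^{p-2}-2w^{p-2}\big)s\,dr
&=\int\Big(\Lambda U^{p-1}\Big(\frac sw\Big)'-2\cos r\,(w^{p-2})'\Big)dr\\
&=\frac1{p-1}\int(2-\xi)(\xi+p-2)\,w^{p-2}s\cot^2r\,dr>0 .
\end{aligned}
$$

On $(S^2_1)^m$ take $u_\varepsilon=U+\varepsilon\psi$. Here $U$ is extended oddly to the first factor, and $\psi$ is a first spherical harmonic on the second factor. The function $u_\varepsilon$ is odd under the product of the antipodal maps, so $\int|u_\varepsilon|^{p-2}u_\varepsilon=0$. Since $\int\psi=0$ and $\int|\nabla\psi|^2=2\int\psi^2$, Taylor expansion gives
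$$\int|\nabla u_\varepsilon|^p-\Lambda\int|u_\varepsilon|^p=-C\,\mathcal I\,\varepsilon^2+o(\varepsilon^2)$$
with a constant $C>0$. Hence $\mu_p((S^2_1)^m)<\Lambda_p$. ∎

## References

- [Ba] V. Bayle, *A differential inequality for the isoperimetric profile*, Int. Math. Res. Not. (2004), 311–342.
- [BBG] P. Bérard, G. Besson, S. Gallot, *Sur une inégalité isopérimétrique qui généralise celle de Paul Lévy–Gromov*, Invent. Math. 80 (1985), 295–308.
- [BM] F. Baudoin, O. Munteanu, *Improved Beckner–Sobolev inequalities on Kähler manifolds*, arXiv:1905.06781.
- [BS] C. Blacker, S. Seto, *First eigenvalue of the $p$-Laplacian on Kähler manifolds*, Proc. Amer. Math. Soc. 147 (2019), 2197–2206.
- [CM] F. Cavalletti, A. Mondino, *Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds*, Geom. Topol. 21 (2017), 603–645.
- [CWW] S. Chakraborty, X. Wang, T. Wu, *Spectral improvements of geometric inequalities on closed Kähler manifolds*, arXiv:2609.03287.
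- [DM] N. De Ponti, A. Mondino, *Sharp Cheeger–Buser type inequalities in $\mathsf{RCD}(K,\infty)$ spaces*, arXiv:1902.03835.
- [G] M. Gromov, *Paul Lévy's isoperimetric inequality*, Appendix C of *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999.
- [GKY] V. Guedj, B. Kolev, N. Yeganefar, *A Lichnerowicz estimate for the first eigenvalue of convex domains in Kähler manifolds*, Anal. PDE 6 (2013), 1001–1012.
- [Ko] S. Kobayashi, *On compact Kähler manifolds with positive definite Ricci tensor*, Ann. of Math. 74 (1961), 570–574.
- [Lic] A. Lichnerowicz, *Géométrie des groupes de transformations*, Dunod, 1958.
- [Lie] G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988), 1203–1219.
- [Lin] P. Lindqvist, *On non-linear Rayleigh quotients*, Potential Anal. 2 (1993), 199–218.
- [M] A.-M. Matei, *First eigenvalue for the $p$-Laplace operator*, Nonlinear Anal. 39 (2000), 1051–1068.
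- [T] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.
- [U] H. Urakawa, *Stability of harmonic maps and eigenvalues of the Laplacian*, Trans. Amer. Math. Soc. 301 (1987), 557–589.
- [V] J. L. Vázquez, *A strong maximum principle for some quasilinear elliptic equations*, Appl. Math. Optim. 12 (1984), 191–202.
- [WZ] K. Wang, S. Zhang, *Lower bounds for the first eigenvalue of $p$-Laplacian on Kähler manifolds*, arXiv:2209.10713.
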